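\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}

\title{The multidimensional van der Waerden Theorem fails in free Burnside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of T.\ Austin, if $G$ is an infinite amenable group, then one cell of each finite partition of $G^k$ contains a corner
$\{(gx_1,\ldots,gx_j,x_{j+1},\ldots,x_k):0\le j\le k\}$ with $g\ne1$.
The same is true of every group with elements of arbitrarily large order.
We prove that it is not true of all infinite groups: if $G$ is a free Burnside group of large odd exponent, then some power $G^k$ splits into two sets neither of which contains a corner.
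\end{abstract}

\section{Introduction}

The multidimensional van der Waerden Theorem, due to T.\ Gallai (see \cite{R}), asserts that every finite colouring of $\Z^k$ admits a monochrome homothetic copy of any given finite set. It is carried over to non-commutative groups by means of the following configuration. Let $G$ be a group, $(x_1,\ldots,x_k)\in G^k$ and $g\in G\setminus\{1\}$. The points
$$(gx_1,\ldots,gx_j,x_{j+1},\ldots,x_k),\qquad j=0,1,\ldots,k,$$
form a \emph{corner}. (Multiplying on the right leads to an equivalent notion, as one sees by inverting all coordinates.)

\begin{theorem}[Gallai]\label{gallai}
For every finite colouring of $\Z^k$ there is a monochrome corner.
\end{theorem}

By compactness the corner can be found in a box whose size depends only on $k$ and on the number of colours. Hence $\Z$ may be replaced by any group which has elements of infinite or of arbitrarily large order.

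The non-commutative problem goes back to V.\ Bergelson and N.\ Hindman (\cite{BH}). For amenable groups, a density theorem for $k=2$ was proved by Bergelson, R.\ McCutcheon and Q.\ Zhang (\cite{BMZ}), and a strong partition theorem for $k=3$ by Bergelson and McCutcheon (\cite{BM}). T.\ Austin (\cite{Au}) then obtained the density theorem for all $k$. It has the following consequence.

\begin{theorem}[Austin]\label{austin}
Let $G$ be an infinite amenable group and $k\in\N$. For every finite colouring of $G^k$ there is a monochrome corner.
\end{theorem}

The problem of determining the groups to which the multidimensional theorem extends is discussed, in its IP form, in \cite[Section 6]{BR} and \cite{P}. In that form $g$ has to lie in a prescribed set of finite products. The IP version is conjectured there for amenable groups, and it is known to fail for the free group of infinite rank (\cite{BH}). That example only restricts the possible values of $g$, since free groups have monochrome corners by Theorem \ref{gallai}. To our knowledge it has remained open whether the bare existence statement of Theorem \ref{austin} holds for \emph{every} infinite group.

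Our main theorem answers this in the negative. By the remark after Theorem \ref{gallai}, a counterexample must have finite exponent. Let $B(m,n)$ be the free group of rank $m$ in the variety of groups of exponent $n$. It is infinite for $m\ge2$ and large odd $n$. (Call a subset of $G^k$, or a function on $G^k$, \emph{invariant} if it is preserved when all coordinates are multiplied on the left by the same element.)

\begin{theorem}\label{main}
Let $m\ge2$, let $n$ be a sufficiently large odd integer and put $G=B(m,n)$. There exist $k\in\N$ and an invariant colouring of $G^k$ with two colours such that no corner is monochrome.
\end{theorem}

By restriction, Theorem \ref{austin} fails for every infinite subgroup of $B(m,n)$. It also follows that commuting actions of an infinite group need not have any topological multiple recurrence.

\begin{corollary}
Let $G$ and $k$ be as in Theorem \ref{main}. There are commuting actions $T_1,\ldots,T_k$ of $G$ by homeomorphisms of a nonempty compact metric space $\Omega$, and $\epsilon>0$, such that
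$$\{\omega,\ T_1^g\omega,\ T_1^gT_2^g\omega,\ \ldots,\ T_1^g\cdots T_k^g\omega\}$$
has diameter at least $\epsilon$ for all $\omega\in\Omega$ and all $g\ne1$.
\end{corollary}

\begin{proof}
Let $G^k$ act on $\{0,1\}^{G^k}$ by $(T^x\omega)(u)=\omega(ux)$ and let $T_i$ be the action of the $i$th factor. Let $\Omega$ be the orbit closure of the colouring $\chi$ from Theorem \ref{main}. For $\omega=T^x\chi$, the values of the listed points at the identity are the colours of the points of a corner, so they are not all equal. For fixed $g$ this is a closed condition on $\omega$. Thus it holds on all of $\Omega$.
\end{proof}

The dimension $k$ has to be large for our argument, and the method does not decide the following one-dimensional problem.

\begin{question}
Are there an infinite group $G$, some $k\in\N$ and a finite colouring of $G$ for which no set $\{x,gx,\ldots,g^kx\}$ with $g\neq1$ is monochrome?
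\end{question}

\section{Preliminaries}\label{pre}

We first describe the plan of the proof. A long homogeneous sequence of points in a tree has a centre or a common direction, and this can be recovered from any large part of the sequence. If $g$ can be applied to an initial part without changing any colour, then $g$ has to preserve it. In a Burnside group geodesics bifurcate at every scale, so we replace directions by probability measures (Lemma \ref{walk}). Working in an ultrapower, we deduce that $g$ almost fixes a vector of $\ell^2(G)$ determined by the sequence. This leaves fewer than $n$ candidates for $g$, which can be excluded by one more colouring.

Replacing geodesics by more stable objects is a familiar device for hyperbolic groups; see E.\ Rips and Z.\ Sela (\cite{RS}) and the averaging procedure of I.\ Mineyev (\cite{M}). Lemma \ref{gate} resembles the description of triangles in infinitely presented small cancellation groups (cf.\ \cite{AD}). The square sum over scales in Lemma \ref{envelope} is of the kind used by P.\ Jones (\cite{J}).

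From now on $G=B(m,n)$. Paths are edge paths in the Cayley graph, $d$ is the left invariant word metric, and $U(p,r)\subseteq G$ is the closed ball of radius $r$ about $p$. We write $[x,y]$ for a geodesic from $x$ to $y$, and $t_+=\max(t,0)$.

We use the presentation of A.\ Yu.\ Ol'shanskii (\cite[Chapter 6]{Ol}). Its relators are the words $A^n$, where $A$ runs through the \emph{periods}. A period $A$ has rank $|A|$ and is simple in all lower ranks. If $A\not\equiv B$ are periods and $|A|\le|B|$, then $A$ is not conjugate to $B^{\pm1}$ in rank $|A|-1$. A \emph{loop} is the closed path labelled $A^n$ which runs through a coset $x\langle A\rangle$. The length of a loop $\Lambda$ is denoted by $|\Lambda|$. Left multiplication permutes the loops.

The theory involves parameters $\alpha,\beta,\gamma,1/h,\varepsilon,\zeta,1/n$, each sufficiently small in terms of the preceding ones (\cite[Section 15.1]{Ol}). The presentation depends only on $n$, so for large $n$ we may use more than one choice of the other parameters. Reduced diagrams are A-maps (\cite[Lemma 19.4]{Ol}). We need the following facts about a reduced disc diagram $\Delta$; the numbers refer to \cite{Ol}.

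\begin{itemize}
\item[(O1)] (Corollary 16.1, Lemmas 15.3 and 15.4.) Let $\Delta$ have positive rank and let its contour be divided into four sections. Then some cell $\Pi$ has disjoint contiguity subdiagrams to these sections, some possibly absent, whose degrees add up to more than $1-\gamma$. Their side arcs are shorter than $\zeta|\partial\Pi|$. If one of them has degree $\psi$, its arc on the section is longer than $(\psi-2\beta)|\partial\Pi|$.

\item[(O2)] (Section 13.3 and Lemma 19.5.) Let $A$ be a period and $q$ a section of the contour with $A^{\pm1}$-periodic label. A cell which is $A$-compatible with $q$ can be cut out; this lowers the type of the diagram and changes the label of $q$ by a full turn $A^{\pm n}$. If there is no such cell, then $q$ is smooth of rank $|A|$.

\item[(O3)] (Lemma 17.5.) Let the contour be $p_1q_1p_2q_2$, where $q_1,q_2$ are smooth of ranks $a\le b$ and longer than $\nu=10\gamma^{-1}(|p_1|+|p_2|+b)$. Then there is a subdiagram of rank less than $a$ with contour $p_1'q_1'p_2'q_2'$, where $|p_i'|<\alpha a$ and $q_i'$ is a subpath of $q_i$ longer than $|q_i|-\nu$.

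\item[(O4)] (Lemmas 18.6--18.9.) Let $\Delta$ have rank $i$ and contour $p_1q_1p_2q_2$. Let the labels of $q_1,q_2$ be $A^{\pm1}$-periodic and $B^{\pm1}$-periodic respectively, where $A,B$ are simple in rank $i$ and $|A|\le|B|$. If $|p_1|,|p_2|<\alpha|A|$ and $|q_1|,|q_2|>2h|B|$, then $A$ is conjugate to $B^{\pm1}$ in rank $i$. If moreover $A\equiv B$, then $q_1,q_2$ are $A$-compatible, so that their images in the Cayley graph run along the same loop.
\end{itemize}

These facts enter only through the next two lemmas.

\begin{lemma}\label{green}
Let $\kappa>0$ and let $n$ be odd and large in terms of $\kappa$. Let $q_1q_2q_3q_4$ be a closed path whose label is nontrivial in the free group. Then there are a loop $\Lambda$, of length $\ell$ say, and subpaths $b_1,\ldots,b_r$ of different $q_i$, listed in cyclic order, such that
\begin{enumerate}
\item both endpoints of each $b_j$ are within $\kappa\ell$ of $\Lambda$;
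\item the end of $b_j$ is within $\kappa\ell$ of the beginning of $b_{j+1}$ (indices modulo $r$);
\item $\sum_j|b_j|\ge(1-\kappa)\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the parameters with $8\beta+\gamma+2\zeta\le\kappa$. Apply (O1) to a reduced diagram for the path and map the diagram to the Cayley graph.
\end{proof}

A loop $\Lambda$ is \emph{$(\xi,e)$-attached} to $Z\subseteq G$ if it has two vertices at distance at least $\xi|\Lambda|$ which both lie within $e|\Lambda|$ of $Z$.

\begin{lemma}\label{count}
For each $\xi>0$ there is $\eta=\eta(\xi)>0$ such that the following holds for all large odd $n$. If $Z$ is covered by $T$ balls of radius $\eta S$, then at most $T^2$ loops with $S\le|\Lambda|<2S$ are $(\xi,2\eta)$-attached to $Z$.
\end{lemma}

\begin{proof}
Fix the parameters other than $n$ and put $\eta=10^{-4}\gamma\xi$. Each loop in question passes within $5\eta S$ of the centres of two of the balls, and these centres are at distance at least $(\xi-10\eta)S$. We show that the two centres determine the loop.

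Suppose that they serve for $\Lambda_1$ and $\Lambda_2$, with periods $A$ and $B$, where $a=|A|\le|B|\le2a$. Then there is a closed path $p_1q_1p_2q_2$ with $|p_i|\le10\eta na$, where $q_i$ runs along $\Lambda_i$ without backtracking and has endpoints at distance at least $\xi na/3$. Let the $q_i$ wind around their loops any number of times, and among all resulting diagrams take one of least type. It is reduced, and $q_1,q_2$ are smooth by (O2).

For large $n$, (O3) gives a subdiagram of rank less than $a$ with $|p_i'|<\alpha a$ and $|q_i'|>\xi na/6>2h|B|$. By (O4) we have $A\equiv B$ and then $\Lambda_1=\Lambda_2$.
\end{proof}

Finally we need uniform non-amenability. The group $G$ acts on $\ell^2(G)$ by left translation.

\begin{lemma}\label{gap}
For large odd $n$ there is $\epsilon_0>0$ such that for each nonzero $\phi\in\ell^2(G)$ at most $n$ elements $g$ satisfy $\|g\phi-\phi\|\le\epsilon_0\|\phi\|$.
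\end{lemma}

\begin{proof}
By \cite[Theorem 2.7]{Os} (see also \cite{At}) there is $L$ such that for any non-commuting $a,b\in G$, some two words of length at most $L$ in $a,b$ form a basis of a copy of $B(2,n)$. This group is non-amenable (\cite{Ad}) and acts on $\ell^2(G)$ by a multiple of its regular representation. So one of the two words moves $\phi$ by at least a fixed multiple of $\|\phi\|$. Hence for small $\epsilon_0$ the elements $g$ in question commute pairwise. The centralizer of a nontrivial element has order $n$ (\cite[Theorem 19.5]{Ol}).
\end{proof}

\section{Proof of the main Theorem}

We begin with geodesic triangles.

\begin{lemma}\label{gate}
For each $\tau\in(0,1)$ there is $N_0$ such that the following holds for all large odd $n$. Given $x,y\in G$ and $L\ge\max(d(x,y),1)$, there is a set $F=F(x,y,L)$ of at most $N_0$ points such that every $z\in U(x,L)$ has a \emph{gate} $q\in F$, meaning that
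$$d(z,q)+d(q,w)\le d(z,w)+\tau L\qquad\mbox{for }w=x\mbox{ and }w=y.$$
In particular, for $z\in U(x,L)$,
\begin{equation}\label{interval}
d(z,F)\le\tfrac12\big(d(x,z)+d(z,y)-d(x,y)\big)+\tau L .
\end{equation}
\end{lemma}

\begin{proof}
Put $\xi=\tau/20$ and $K=40/\xi$, and take $\kappa$ with $(K+1)\kappa\le\min(\xi/100,\eta(\xi/10))$. Consider the loops of length between $\xi L$ and $5L$ which are $(\xi/10,(K+1)\kappa)$-attached to $[x,y]$. By Lemma \ref{count} their number is bounded in terms of $\tau$. Let $F$ be a $\xi L$-net of bounded size in the union of these loops and $[x,y]$. It suffices to find a point of this union within $2\xi L$ of both $[y,z]$ and $[z,x]$. We may therefore assume that no three points on the three sides of the triangle $xyz$ are pairwise within $2\xi L$.

Choose subpaths $s_1,s_2,s_3$ of $[x,y],[y,z],[z,x]$, and geodesics $c_i$ from the end of $s_i$ to the beginning of $s_{i+1}$, so that $\sum|s_i|+K\sum|c_i|$ is minimal. The minimum is at most $4L$. Hence $\sum|c_i|\le\xi L/10$, and $P=s_1c_1s_2c_2s_3c_3$ has length at most $4L$. By our assumption $|s_i|>\xi L$, and $c_i$ is at distance at least $\xi L/2$ from $s_{i+2}$ and from the other $c_j$.

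We claim that the distance between two vertices $t,t'$ along $P$ is at most $Kd(t,t')$. This is clear for the distant pairs just mentioned, and for vertices on the same segment. If $t\in s_i$ and $t'\in s_{i+1}$, it follows from minimality on replacing $c_i$ by $[t,t']$ and shortening $s_i,s_{i+1}$. If $t\in c_i$ and $t'$ is on a segment adjacent to $c_i$, it follows in the same way on diverting $c_i$ from $t$ to $t'$.

In particular $P$ is simple, so Lemma \ref{green} applies to the division $s_1,\ c_1s_2,\ c_2,\ s_3c_3$. It yields a loop $\Lambda$ of length $\ell\le5L$. By the claim, each gap of $P$ between consecutive $b_j$ has length at most $K\kappa\ell$, because the complementary arc is longer than that. All division points lie in gaps, so they are within $(K+1)\kappa\ell$ of $\Lambda$. Applied to the endpoints of $s_1$, this shows that $\Lambda$ is one of the loops considered above. Applied to the end of $s_2$, it gives the required point. Adding the two gate inequalities yields (\ref{interval}).
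\end{proof}

We now fix the constants. Take $\eta\le\min(10^{-3},\eta(1/10))$ with $1/\eta\in\N$ and put
$$Q=100/\eta,\qquad M=10Q,\qquad \lambda=\eta/(100Q),\qquad \theta=10^{-4}\lambda,\qquad \tau=\theta^3 .$$
Let $n$ be so large that Lemma \ref{green} holds for $\kappa=\lambda^2$, Lemma \ref{count} for $\xi=1/10$, Lemma \ref{gate} for this $\tau$, and Lemma \ref{gap} holds. The letters $C,c$ denote positive constants which depend only on $m$ and $n$ and may change from line to line.

For a geodesic $\sigma$ and a loop $\Lambda$, let $e_\sigma(\Lambda)$ be the least $e$ such that $\Lambda$ is $(1/10,e)$-attached to $\sigma$. The next lemma says that two geodesics with nearby endpoints can be apart only near a loop attached to both.

\begin{lemma}\label{bigon}
Let $\sigma,\sigma'$ be geodesics and let $p\in\sigma\setminus\sigma'$ be a vertex. Assume that $d(z,\sigma')\le\lambda d(z,p)$ for both endpoints $z$ of $\sigma$. Then there are a loop $\Lambda$ with $e_\sigma(\Lambda),e_{\sigma'}(\Lambda)\le\eta/2$ and a vertex $u\in\sigma$ such that
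$$d(p,\sigma'),\ d(p,\Lambda),\ d(p,u)\le|\Lambda|\qquad\mbox{and}\qquad d(u,\sigma')\le\lambda|\Lambda| .$$
\end{lemma}

\begin{proof}
On the two sides of $p$ let $u_1,u_2\in\sigma$ be the vertices nearest to $p$ with $d(u_i,\sigma')\le\lambda a_i$, where $a_i=d(u_i,p)$. Thus
\begin{equation}\label{cone}
d(t,\sigma')>\lambda d(t,p)\qquad\mbox{for all $t\in\sigma$ strictly between $u_1$ and $u_2$.}
\end{equation}
Let $c_i$ be a shortest path from $u_i$ to $\sigma'$. These paths form a quadrilateral with subpaths $s$ of $\sigma$ and $s'$ of $\sigma'$. Since $p$ lies on none of $c_1,c_2,s'$, the quadrilateral does not lift to a closed path in a tree. So we may apply Lemma \ref{green} with $\kappa=\lambda^2$.

Call a side \emph{active} if it contains one of the $b_j$. As the sides are geodesic, $|b_j|\le(1/2+2\kappa)\ell$, so at least two sides are active. The perimeter is at most $2(1+\lambda)(a_1+a_2)$, whence $a_1+a_2\ge\ell/3$. Let \emph{near} mean within $\lambda\ell$. Suppose that vertices $t,x$ on different sides satisfy $d(t,x)\le\kappa\ell$.
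\begin{itemize}
\item[(a)] They do not lie on $c_1$ and $c_2$, as $d(c_1,c_2)\ge(1-\lambda)(a_1+a_2)$.
\item[(b)] If $t\in s'$ and $x\in c_i$, both are near the common endpoint of these sides, since $c_i$ is a shortest path to $\sigma'$.
\item[(c)] If $t\in s$ and $x\in c_i$, both are near $u_i$. This is clear if $t=u_i$, and $t$ is not the other end of $s$ by (a). Otherwise (\ref{cone}) gives
$\lambda(a_i-d(u_i,x)-\kappa\ell)<\kappa\ell+\lambda a_i-d(u_i,x)$, so $d(u_i,x)\le2\kappa\ell$.
\item[(d)] If $t\in s$ and $x\in s'$, then by (\ref{cone}) either $t\in\{u_1,u_2\}$ or $t$ is near $p$.
\end{itemize}
Both $s$ and $s'$ are active. Otherwise, by (a), only two adjacent sides would be active, and by (b) or (c) both subpaths would have length at most $2\lambda\ell$. Let $b\subseteq s$ and $b'\subseteq s'$ be the subpaths on these sides. By (c) and (d), each endpoint of $b$ is near one of $u_1,p,u_2$.

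Suppose that $c_1$ is active. Then $b$ begins near $u_1$. Either $b$ ends at $u_1$ with $d(u_1,\sigma')\le\kappa\ell$, or it ends near $p$ or $u_2$, in which case $a_1\le0.6\ell$. In both cases $|c_1|\le\lambda\ell$. The same applies to $c_2$. Hence $|b|+|b'|\ge(1-3\lambda)\ell$, so $|b|,|b'|\ge0.4\ell$ and $e_\sigma(\Lambda),e_{\sigma'}(\Lambda)\le\kappa$.

The endpoints of $b$ are therefore near two different points among $u_1,p,u_2$. By symmetry let $u_1$ be one of them. Then $a_1\le0.6\ell$, and $u=u_1$ is as required.
\end{proof}

Next we attach a measure to each geodesic, in such a way that all geodesics with roughly the same endpoints are dominated by one measure of bounded mass.

\begin{lemma}\label{envelope}
One can assign to each geodesic $\sigma$ of positive length, equivariantly, a measure $\mu_\sigma$ on $G$ with the following properties.
\begin{enumerate}
\item $\mu_\sigma$ has mass at least $c$ and is supported within $7|\sigma|$ of the end of $\sigma$.
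\item If $d(x,y)=R>0$ and $\G$ is the set of geodesics from $U(x,3\theta R)$ to $U(y,3\theta R)$, then $\sum_{p\in G}\max_{\sigma\in\G}\mu_\sigma(p)\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|\sigma|<1000M$, let $\mu_\sigma$ be the unit mass at the end of $\sigma$. Now let $\sigma$ be longer. A \emph{marker} is a loop or a vertex; a vertex $o$ has size $|o|=1$. Put $w_\sigma(o)=1$ for the vertices on $\sigma$, put $w_\sigma(o)=0$ for all other vertices, and for loops put
$$w_\sigma(o)=\min\big(1,(2-e_\sigma(o)/\eta)_+\big)^2 .$$
If $w_\sigma(o)>0$, then $|o|\le11|\sigma|$ and $d(o,\sigma)\le2\eta|o|$.

Let $V(o)$ be the $M|o|$-neighbourhood of $o$. We say that $o'$ \emph{screens} $o$ if $|o'|>|o|$ and $V(o')\supseteq V(o)$. This holds whenever
\begin{equation}\label{screen}
|o'|\ge4|o|,\quad d(p,o)\le M|o|/4,\quad d(p,o')\le M|o'|/4\quad\mbox{for some }p\in G.
\end{equation}
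The geodesic $\sigma$ \emph{selects} $o$ if $w_\sigma(o)>0$, the set $V(o)$ meets the middle third of $\sigma$, and the markers which screen $o$ have total $w_\sigma$-weight less than $1$. Each selected marker $o$ gives mass $w_\sigma(o)/|\sigma|$ to each of its $|o|$ vertices, counted with multiplicity. This defines $\mu_\sigma$.

The statement on the support is clear. For a vertex $p$ in the middle third, list the markers of positive weight with $p\in V(o)$ by non-increasing size, and stop as soon as their total weight reaches $1$. This happens because $p$ itself is on the list, and all markers listed up to then are selected. Since $V(o)$ contains at most $3M|o|$ vertices of $\sigma$, the mass of $\mu_\sigma$ is at least $1/(12M)$.

In (2) we may assume $R\ge2000M$, as $G$ is finitely generated. Let $w^*(o)$ be the maximum of $w_\sigma(o)$ over those $\sigma\in\G$ which select $o$, or $0$ if there are none. We have to show
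\begin{equation}\label{goal}
\textstyle\sum_o|o|\,w^*(o)\le CR .
\end{equation}

\emph{Step 1: large markers.} Call $o$ \emph{small} if $|o|<R/(100M)$. By (\ref{interval}), the union of $\G$ is covered by $N_0$ balls of radius $(6\theta+2\tau)R\le\eta R/(200M)$. By Lemma \ref{count}, only boundedly many markers with $w^*(o)>0$ are not small. They contribute at most $CR$ to (\ref{goal}).

If $w_\sigma(\Lambda)=1$ for a loop with $|\Lambda|\ge100R/M$, then by (\ref{screen}) $\sigma$ selects no small marker. Remove all such $\sigma$ from $\G$. If any geodesics remain, fix one of them, $\sigma_0$. Call a vertex of a geodesic in $\G$ \emph{central} if it is at least $R/10$ away from both endpoints. Lemma \ref{bigon} applies to any two members of $\G$ at a central vertex. All vertices at which we use it below are central.

Define a $1$-Lipschitz function on $G$ by
$$f(p)=\max\big(\{0\}\cup\{3|\Lambda|-d(p,\Lambda):e_{\sigma_0}(\Lambda)\le\eta/2\}\big).$$
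The loops occurring here are shorter than $100R/M$. For $\sigma\in\G$ and central $p\in\sigma$, $t\in\sigma_0$, Lemma \ref{bigon} gives
\begin{equation}\label{width}
d(p,\sigma_0)\le f(p)/2,\qquad d(t,\sigma)\le f(t)/2,
\end{equation}
as well as a vertex $u\in\sigma$ with
\begin{equation}\label{pinch}
d(p,u)\le f(p)/2,\qquad d(u,\sigma_0)\le\lambda f(p)/2 .
\end{equation}

\emph{Step 2: selected markers are not much smaller than $f$.} Let $\sigma\in\G$ select a small marker $o$, and pick $p\in\sigma$ with $d(p,o)\le|o|$. We claim that $f(p)\le24|o|/\eta$.

If not, there is a loop $\Lambda$ with $|\Lambda|>8|o|/\eta$, $d(p,\Lambda)<3|\Lambda|$ and $e_{\sigma_0}(\Lambda)\le\eta/2$. The last inequality is witnessed by two vertices $t_1,t_2\in\sigma_0$, which lie within $4|\Lambda|$ of $p$. If both are within $\eta|\Lambda|/2$ of $\sigma$, then $w_\sigma(\Lambda)=1$, and $\Lambda$ screens $o$ by (\ref{screen}). Otherwise Lemma \ref{bigon}, applied at $t_1$ or $t_2$, gives a loop $\Lambda'$ with $w_\sigma(\Lambda')=1$ and $|\Lambda'|>\eta|\Lambda|/2>4|o|$. It satisfies $d(p,\Lambda')\le(8/\eta+1)|\Lambda'|$, so it screens $o$. In either case $o$ is not selected, which proves the claim.

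Let $J$ be the set of vertices of $\sigma_0$ at least $R/4$ away from both endpoints. For $t\in J$ let $O(t)$ be the set of small markers $o$ such that $d(t,o)\le Q|o|$, $f(t)\le Q|o|$, and $w_\sigma(o)>0$ for some $\sigma\in\G$. By the claim and (\ref{width}), the marker $o$ above belongs to $O(t)$ for all $t\in\sigma_0$ within $|o|$ of a vertex of $\sigma_0$ nearest to $p$. So the small markers contribute at most
\begin{equation}\label{charge}
\textstyle\sum_{t\in J}\sum_{o\in O(t)}w^*(o)
\end{equation}
to (\ref{goal}).

\emph{Step 3: boundedly many markers at each scale.} Let $S$ range over $1,2,4,\ldots$, and say that $o$ has \emph{scale} $S$ if $S\le|o|<2S$. Clearly $O(t)$ contains at most $C$ vertices. We show that it contains at most $C$ loops of any scale $S$.

If there is such a loop, then $f(t)\le2QS$ and $QS<R/1000$. Let $Z$ be the intersection of $U(t,3QS)$ with the union of $\G$. The loops in question are $(1/10,2\eta)$-attached to $Z$, so by Lemma \ref{count} it suffices to cover $Z$ by $C$ balls of radius $\eta S$.

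Fix a $\lambda QS$-net of bounded size in $\sigma_0\cap U(t,25QS)$. Given $p\in\sigma\cap Z$, apply (\ref{pinch}) at the two vertices of $\sigma$ at distance $10QS$ from $p$, where $f\le15QS$. We obtain vertices of $\sigma$ on opposite sides of $p$ which are within $18QS$ of $p$ and within $10\lambda QS$ of net points $t_1,t_2$. Thus
$$d(t_1,p)+d(p,t_2)-d(t_1,t_2)\le40\lambda QS .$$
By (\ref{interval}), $p$ is within $(20\lambda+50\tau)QS\le\eta S$ of $F(t_1,t_2,50QS)$, as desired.

\emph{Step 4: comparison of weights.} For $t\in J$ and $S<R/(100M)$ with $f(t)\le2QS$, put
$$b(t,S)=S^{-1}\max\{f(t'):t'\in\sigma_0\cap U(t,6QS)\},$$
and put $b(t,S)=0$ otherwise. Let $o\in O(t)$ be a loop of scale $S$ and let $\sigma\in\G$. By (\ref{width}) and the Lipschitz property, a central $p\in\sigma$ with nearest vertex $t'\in\sigma_0$ satisfies $d(p,t')\le f(t')$. Hence every vertex of $\sigma$ or $\sigma_0$ in $U(t,3QS)$ is within $Sb(t,S)$ of the other geodesic. So $e_\sigma(o)$ and $e_{\sigma_0}(o)$ differ by at most $b(t,S)$ if one of them is less than $2\eta$. This gives $|\sqrt{w_\sigma(o)}-\sqrt{w_{\sigma_0}(o)}|\le b(t,S)/\eta$, and therefore
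\begin{equation}\label{compare}
w_\sigma(o)\le2w_{\sigma_1}(o)+8\eta^{-2}b(t,S)^2\qquad\mbox{for all }\sigma,\sigma_1\in\G .
\end{equation}

Let $o_1$ be a shortest loop in $O(t)$ with $w^*(o_1)>0$, if there is one, and let $\sigma_1$ select it. The loops in $O(t)$ of length at least $4|o_1|$ screen $o_1$ by (\ref{screen}), so their total $w_{\sigma_1}$-weight is less than $1$. Together with Step 3 and (\ref{compare}) this yields
$$\textstyle\sum_{o\in O(t)}w^*(o)\le C+C\sum_Sb(t,S)^2 .$$

\emph{Step 5: summation.} If $b(t,S)>0$, then $f\le12QS$ on $U(t,10QS)$. Also $f\ge Sb(t,S)/2$ within distance $Sb(t,S)/2$ of a vertex where the maximum defining $b(t,S)$ is attained. Hence
$$b(t,S)^2\le4S^{-2}\sum_{t'\in\sigma_0\cap U(t,10QS)}f(t').$$
Exchanging the order of summation, we get
$$\sum_{t\in J}\sum_Sb(t,S)^2\le C\sum_{t'\in\sigma_0}f(t')\sum_{S\ge f(t')/(12Q)}\frac1S\le CR .$$
So (\ref{charge}) is at most $CR$, and (\ref{goal}) follows.
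\end{proof}

The measure $H(x,y,r)$ in the next lemma plays the role of the direction of $x$ as seen from $y$ at scale $r$. We write $v(x,y,r)=\sqrt{H(x,y,r)}$, a unit vector in $\ell^2(G)$.

\begin{lemma}\label{walk}
There are $N\in\N$ and probability measures $H(x,y,r)$ on $G$, defined for $x,y\in G$ and $r>0$ and equivariant in $(x,y)$, with the following properties.
\begin{enumerate}
\item $\|H(x,y,r)-H(x,y',r)\|_1\le Cd(y,y')/r$.
\item For all $y\ne y'$ and $x_1,\ldots,x_N\in G$ there are $w\in\{y,y'\}$ and $i\ne j$ such that $\langle v(x_i,w,r),v(x_j,w,r)\rangle\ge c$ whenever $0<r\le c\,d(y,y')$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct a Markov chain which moves towards $y$. Put $K=2000/\theta$ and $\rho=1/(1000K)$. Let $x\in G$ and $R=d(x,y)$. If $R<10^4$, let $P_y(x,\cdot)$ be the unit mass at $y$. Otherwise define, for each geodesic $\sigma$ of positive length from $a$ to $b$,
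$$E_y(\sigma)=d(b,y)+\big(d(x,a)+d(a,y)-R\big)+{\rm dist}\big(|\sigma|,[\rho R,R/100]\big),$$
and let $P_y(x,\cdot)$ be the probability measure proportional to
$$\pi_y(p)=\max_\sigma\Big(1-\frac{E_y(\sigma)}{\theta|\sigma|}\Big)_+\mu_\sigma(p).$$

If $E_y(\sigma)\le2\theta|\sigma|$, then $\rho R/2\le|\sigma|\le R/50$, and by (\ref{interval}) $a$ is within $\theta|\sigma|+2\tau R\le2\theta|\sigma|$ of some $q\in F(x,y,2R)$. So these $\sigma$ belong to the at most $N_0$ families which Lemma \ref{envelope}(2) associates with the pairs $(q,y)$. The pointwise maximum of their measures $\mu_\sigma$ thus has mass at most $C$. On the other hand $E_y$ vanishes on the final segment of $[x,y]$ of length $\lfloor R/100\rfloor$. Hence the mass of $\pi_y$ lies between $c$ and $C$. We see that $P_y(x,\cdot)$ is supported in $U(y,R/5)$ and that
\begin{equation}\label{dominate}
P_y(x,\cdot)\ge c\mu_\sigma\qquad\mbox{if $R\ge10^4$ and }E_y(\sigma)\le\theta|\sigma|/2 .
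\end{equation}

The quantity $E_y(\sigma)$ is $4$-Lipschitz in $y$. If $0<d(y,y')\le\theta\rho R/100$, then every $\sigma$ contributing to $\pi_y$ or $\pi_{y'}$ has $E_y(\sigma)\le2\theta|\sigma|$, so $\|\pi_y-\pi_{y'}\|_1\le Cd(y,y')/R$. Consequently
\begin{equation}\label{lip}
\|P_y(x,\cdot)-P_{y'}(x,\cdot)\|_1\le Cd(y,y')/d(x,y),
\end{equation}
an estimate which is trivial for larger $d(y,y')$.

Start the chain $P_y$ at $x$. Whenever it is at $p$, stop it with probability $\min(1,(2-d(p,y)/r)_+)$. Let $H(x,y,r)$ be the distribution of the point where it stops.

For (1) we may assume $d(y,y')\le r/2$. Couple the chains towards $y$ and $y'$ step by step. While they agree, the distance to $y$ drops by a factor of at least $5$ at each step. The decisions to stop at $p$ can differ only if $r/2\le d(p,y)\le3r$, hence at no more than two steps, and then with probability at most $d(y,y')/r$. Both chains move on from $p$ only if $d(p,y)>r$. So the errors (\ref{lip}) add up to at most $Cd(y,y')/r$, which proves (1).

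For (2) put $N=N_0+1$ and $D=d(y,y')$. If $r\le1/2$, then $H(x,y,r)$ is the unit mass at $y$, so we may assume $D\ge10^5$. Let $d(x,y)=R>KD$. Then (\ref{dominate}) applies, for both $y$ and $y'$, to the final segment of $[x,y]$ of length $\lfloor R/100\rfloor$. Together with (\ref{lip}), this shows that $\min(P_y(x,\cdot),P_{y'}(x,\cdot))$ has mass at least $\max(c,1-CD/R)$. Since $R$ decreases geometrically, the two chains started at $x_i$ can be coupled so that, with probability at least $c$, they agree up to and including their first visit $z$ to $U(y,KD)$.

Each such $z$ has a gate in $F(y,y',KD)$. By the pigeonhole principle there are $i\ne j$ and a point $q$ such that, for each of the starting points $x_i$ and $x_j$, with probability at least $c$ the two chains agree up to $z$ and $q$ is a gate of $z$. Choose $w\in\{y,y'\}$ with $d(q,w)\ge D/2$, and let $\sigma$ be the final segment of $[q,w]$ of length $\lfloor D/400\rfloor$.

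If $q$ is a gate of $z$, then $D/4\le d(z,w)\le(K+1)D$. For the pair $(z,w)$ we thus have $E_w(\sigma)\le\tau KD\le\theta|\sigma|/2$, and $P_w(z,\cdot)\ge c\mu_\sigma$ by (\ref{dominate}). For $r\le D/8$ the chain towards $w$ does not stop at or before $z$. So $H(x_i,w,r)$ and $H(x_j,w,r)$ both dominate the measure $c\sum_p\mu_\sigma(p)H(p,w,r)$, whose mass is bounded below. This proves (2).
\end{proof}

We now have all that is needed for the main Theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $N,C,c$ as in Lemma \ref{walk}. We first show that some invariant finite colouring of some $G^k$ has no monochrome corner. Assume that this is false.

\emph{Step 1: a homogeneous sequence.} Given finitely many invariant sets $\mathcal R\subseteq G^s$, of various arities $s$, colour $x\in G^k$ by recording which increasing subtuples of $x$ lie in which $\mathcal R$. Take a monochrome corner and apply Ramsey's Theorem to the index set. For large $k$ this gives $g\ne1$ and an arbitrarily long sequence $(x_i)$ such that, for each of the given $\mathcal R$, the truth of
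\begin{equation}\label{hom}
(gx_{i_1},\ldots,gx_{i_j},x_{i_{j+1}},\ldots,x_{i_s})\in\mathcal R
\end{equation}
depends neither on $i_1<\ldots<i_s$ nor on the position $j\in\{0,\ldots,s\}$ of the \emph{cut}.

Hence a suitable ultrapower of $G$ contains $g\ne1$ and a sequence $(x_i)_{i\in\Z}$ which is \emph{homogeneous}: it has this property for all invariant $\mathcal R$ at once. All sets and functions are extended to the ultrapower, and the lemmas above transfer to it. For positive hyperreals we write $a\ll b$ if $a/b$ is infinitesimal, and $a\approx b$ if $a/b$ has standard part $1$.

Applying an equivariant map $G^s\to G$ to consecutive blocks of a homogeneous sequence gives a \emph{derived} sequence, which is again homogeneous. (Since $G$ acts freely on $G^s$, equivariant maps may be prescribed arbitrarily on orbit representatives.) The reversed sequence is homogeneous with respect to $g^{-1}$.

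The terms of a homogeneous sequence $(z_i)$ are distinct, because $z_1=z_2$ would imply $gz_1=z_2$. The standard part of $d(z_i,z_j)/d(z_j,z_l)$, taken in $[0,\infty]$, is the same for all $i<j<l$. Call the sequence \emph{increasing} if it is $0$, \emph{decreasing} if it is $\infty$, and \emph{equilateral} otherwise. In the last case, varying $i$ and $l$ separately shows that $d(z_i,z_j)\approx d(z_1,z_2)$ for all $i\ne j$.

\emph{Step 2: shrinking an equilateral sequence.} Let $(z_i)$ be equilateral and put $D=d(z_1,z_2)$. We show that for each real $\delta>0$ some derived sequence has all mutual distances at most $\delta D$.

Infinitely many $z_j$ have the same gate $q\in F(z_1,z_2,2D)$. As $q$ is at least $D/2$ away from $z_1$ or $z_2$, these $z_j$ lie within $(1/2+3\tau)D$ of $q$. By homogeneity, every finite set of terms lies in a ball of radius $(1/2+4\tau)D$.

Suppose that two balls of this radius, with centres $p$ and $p'$, have $N_0+1$ terms in common. Two of these terms, $z$ and $z'$, have the same gate $q'\in F(p,p',2D)$. Then
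$$d(z,z')\le d(z,q')+d(q',z')\le(1+12\tau)D-2d(q',p),$$
and likewise for $p'$. So $d(p,p')\le14\tau D$.

Now map each block of $N_0+1$ terms to the centre of a smallest ball containing it. Comparing two such centres with that of a ball containing both blocks, we see that this derived sequence has mutual distances at most $28\tau D\le D/2$. If it is increasing or decreasing, all its mutual distances are $\ll D$. Otherwise we repeat the construction. After finitely many steps the claim follows.

\emph{Step 3: a base point.} For $X\in G^N$ and $y\in G$, let $r_X(y)\in[0,\infty]$ be the largest number such that for some $i\neq j$ we have $\langle v(X_i,y,r),v(X_j,y,r)\rangle\ge c$ whenever $0<r<r_X(y)$. By Lemma \ref{walk}(2),
$$\max(r_X(y),r_X(y'))\ge c\,d(y,y').$$
So the sublevel sets of $r_X$ are finite, and $r_X$ attains its minimum at a point $Y(X)$, which we choose equivariantly. Then
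\begin{equation}\label{centre}
r_X(y)\ge c\,d(y,Y(X))\qquad\mbox{for all }y .
\end{equation}
Let $(y_i)$ be derived from $(x_i)$ by $Y$.

Fix a real $\epsilon>0$. We claim that, after reversing the sequences if necessary, there are a point $b$ and a number $r>0$ such that
\begin{equation}\label{base}
d(b,gb)\le\epsilon r\qquad\mbox{and}\qquad r<c\,d(b,y_l).
\end{equation}
Here $b$ is an equivariant and $r$ an invariant function of some block $(x_1,\ldots,x_s)$, and $y_l$ comes from a later block.

If $(y_i)$ is increasing, put $b=y_1$ and $r=2d(y_2,y_3)/\epsilon$. The relation $d(y_1,y_2)\le d(y_2,y_3)$ survives the cut after $y_1$, so $d(b,gb)\le\epsilon r$. Moreover $r\ll d(y_3,y_4)\approx d(b,y_4)$. The decreasing case reduces to this one by reversal.

Let $(y_i)$ be equilateral and $D=d(y_1,y_2)$. Step 2 gives a derived sequence $(z_i)$ with mutual distances at most $c\epsilon D/16$. Choose $j$ beyond the blocks defining $z_1$ and $z_2$, and put $b=z_1$ and $r=c\,d(y_j,y_{j+1})/4$. The relation $d(z_1,z_2)\le\epsilon r/2$ survives the cut after $z_1$, so $d(b,gb)\le\epsilon r$. One of $y_{j+2},y_{j+3}$ is at least $D/3$ away from $b$. This proves (\ref{base}).

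\emph{Step 4: an almost fixed vector.} For $i>s$ put $v_i=v(x_i,b,r)$. By homogeneity, $\langle v_i,v_j\rangle$ has the same standard part $\omega$ for all $s<i<j$. By (\ref{centre}) and (\ref{base}), $\omega\ge c$. Cutting between $i$ and $j$ shows that $\langle gv_i,v(x_j,gb,r)\rangle$ also has standard part $\omega$. By Lemma \ref{walk}(1) and (\ref{base}), $\|v(x_j,gb,r)-v_j\|^2\le C\epsilon$. So the standard part of $\langle gv_i,v_j\rangle$ is at least $\omega-\sqrt{C\epsilon}$.

Let $\phi$ be the average of $v_{s+1},\ldots,v_{s+T}$ and $\phi'$ the average of the next $T$ vectors. Up to infinitesimals,
$$\|\phi\|^2\ge c,\qquad\|\phi-\phi'\|^2\le2/T,\qquad\|g\phi-\phi'\|^2\le2/T+2\sqrt{C\epsilon}.$$
Taking $\epsilon$ small and $T$ large, we obtain $\|g\phi-\phi\|\le\epsilon_0\|\phi\|$ with $\epsilon_0$ as in Lemma \ref{gap}.

Here $\phi=\Phi(x_1,\ldots,x_u)$ for an equivariant map $\Phi:G^u\to\ell^2(G)\setminus\{0\}$, where $u=s+T\ge2$. Define a directed graph on the orbits of $G$ in $G^u$ by joining the orbit of $X$ to that of $(aX_1,X_2,\ldots,X_u)$ whenever $a\ne1$ and $\|a\Phi(X)-\Phi(X)\|\le\epsilon_0\|\Phi(X)\|$. No orbit is joined to itself, and by Lemma \ref{gap} all out-degrees are less than $n$. So every finite subgraph has a vertex of degree less than $2n$, and by compactness the graph has a proper colouring with $2n$ colours. This is an invariant colouring of $G^u$ which separates $(x_1,x_2,\ldots,x_u)$ from $(gx_1,x_2,\ldots,x_u)$, contrary to (\ref{hom}).

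\emph{Step 5: two colours.} We have shown that there is an invariant colouring $\chi:G^k\to\{1,\ldots,q\}$ without monochrome corners. For large $t$ there is a map $\psi:\{1,\ldots,q\}^t\to\{0,1\}$ such that each point $a$ has a coordinate $i$ in which every change of $a$ changes $\psi(a)$. Indeed, for a uniformly random $\psi$ this fails at $a$ with probability $(1-2^{1-q})^t$, and each such event is independent of all but at most $(qt)^2$ of the others. So the Local Lemma (\cite{EL}) applies.

Colour $(X_1,\ldots,X_t)\in(G^k)^t$ by $\psi(\chi(X_1),\ldots,\chi(X_t))$. Given this point and $g\ne1$, take the coordinate $i$ belonging to $a=(\chi(X_1),\ldots,\chi(X_t))$. Some cut inside the block $X_i$ changes $\chi(X_i)$. As $\chi$ is invariant, this cut leaves the colours of all other blocks unchanged, and so it changes the value of $\psi$. Thus no corner in $G^{kt}$ is monochrome.
\end{proof}

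The proof provides no explicit value of $k$. It would be interesting to know the least dimension in which Theorem \ref{austin} fails for some infinite group.

\end{document}
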